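\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\begin{flushleft}{\bf #1}\end{flushleft}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\bf Proof.}\ }
\newcommand{\done}{\quad$\blacksquare$}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\Fi}{\mathsf{Fi}'_{24}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
{\Large\bf Brou\'e's abelian defect group conjecture holds for a class of
real blocks with defect group $C_3\times C_3$, and for the $3$-blocks of the
Fischer group $\Fi$}
\end{center}
\begin{center}
Claude\\
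Autonomous unpublished manuscript
\end{center}

\bigskip\hrule\smallskip
{\small\noindent{\bf Abstract}

\smallskip\noindent
Let $A$ be a block of a finite group with defect group $C_3\times C_3$.
Suppose that its simple modules are self-dual and that its canonical character
has a real extension to the inertial group. We prove that $A$ is splendidly
Rickard equivalent to its Brauer correspondent if the inertial quotient is
$C_4$ or $C_8$, and also if it is $SD_{16}$ and the Cartan invariants are at
most $4$. The last case contains the theorem of Koshitani and M\"uller on the
Harada-Norton group. The cyclic cases need no information on decomposition
numbers, and they give Brou\'e's conjecture for all $3$-blocks of $\Fi$.

\smallskip\noindent
{\it Keywords:} Brou\'e's conjecture; real block; graded order;
Harada-Norton group; Fischer group}
\smallskip\hrule

\sect{1. Introduction and notation}

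\noindent
This paper concerns two conjectures on a block $A$ of $\mathcal OG$, where $G$
is a finite group and $(\mathcal K,\mathcal O,k)$ is a splitting $p$-modular
system. We take $k$ algebraically closed. Let $P$ be a defect group of $A$, and
let $B$ be the Brauer correspondent of $A$ in $N_G(P)$.

\hd{1.1.Conjecture}(Brou\'e \cite{Br}.)
{\it If $P$ is abelian, then $A$ and $B$ are derived equivalent.}

\hd{1.2.Conjecture}(Rickard \cite{R96}.)
{\it If $P$ is abelian, then $A$ and $B$ are splendidly Rickard equivalent.}

\medskip\noindent
For $P\cong C_3\times C_3$ both are known for principal blocks \cite{KK}, see
also \cite{CrR}. Non-principal blocks of sporadic groups have been treated one
at a time, with substantial computation. Koshitani and M\"uller \cite{KM}
settled the Harada-Norton group {\sf HN}; see \cite{KMN} for $\mathsf{Co}_1$ and
for references to the other known cases. Sambale \cite{Sa} proved the weaker
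isotypy conjecture for all sporadic groups. Our main result applies to
arbitrary finite groups.

\hd{1.3.Theorem}
{\it Let $P\cong C_3\times C_3$, let $(P,e)$ be a maximal $A$-Brauer pair, and
set $H=N_G(P,e)$ and $E=H/C_G(P)$. Assume that
\begin{enumerate}
\item[(R)] the simple $A$-modules are self-dual, and the simple
$kC_G(P)e$-module extends to a self-dual $kH$-module $\Theta$.
\end{enumerate}
Then {\bf 1.1} and {\bf 1.2} hold for $A$ in each of the following cases:
\begin{enumerate}
\item[(a)] $E\cong C_4$ or $E\cong C_8$;
\item[(b)] $E\cong SD_{16}$, and no Cartan invariant of $A$ exceeds $4$.
\end{enumerate}}

\noindent
The block of {\sf HN} satisfies (R) and (b), by
\cite[3.4, 3.6(iii), 4.1, 4.3(i)]{KM}. Thus {\bf 1.3} contains the splendid
Rickard equivalence of \cite[1.3]{KM}. For $E\cong C_4$ we also determine the
algebra.

\hd{1.4.Theorem}
{\it If {\rm(R)} holds and $E\cong C_4$, then $k\otimes_{\mathcal O}A$ is Morita
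equivalent to the principal $3$-block of the alternating group $\mathcal A_6$.}

\medskip\noindent
This yields a further sporadic case, for which we know of no earlier proof.

\hd{1.5.Corollary}
{\it Conjectures {\bf 1.1} and {\bf 1.2} hold for all $3$-blocks of $\Fi$.}

\medskip\noindent
One would like to have {\bf 1.2} for every block with defect group
$C_3\times C_3$. We do not achieve this. Our method needs a duality, and for
non-abelian $E$ it also needs a numerical bound. In particular, we make no
claim about the Baby Monster.

\hd{1.6.Starting point and strategy}
The proof in \cite{KM} computes the Green correspondents of the simple modules
and finds a Puig equivalence with the principal block of the Higman-Sims group
{\sf HS}. We compute no Green correspondents. Instead we carry a grading and a
generically semisimple deformation across the stable equivalence. Self-duality,
together with the bound in case (b), forces the grading to be positive. The
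algebra is then described by a little linear algebra, and the possibilities can
be listed by hand. For $C_4$ and $SD_{16}$ we finish with Okuyama's equivalences
for $\mathcal A_6$ and {\sf HS} \cite{Ok}.

The transfer of gradings is due to Rouquier \cite{Ro11}; see \cite{Ro06} for
its use in block theory and its relation with trivial extensions. Our
deformation is given by Raynaud's equations \cite{Ra}. In {\bf 4.2} we use
orders of the kind studied by Roggenkamp \cite{Rg}, and we glue modules by
means of a bunch of chains, as Burban and Drozd do \cite{BD}. The mutation
{\bf 6.1} is an Okuyama complex, of the type familiar from weight two blocks of
symmetric groups \cite{Ch}. Section 7 draws on ideas from \cite{CR} and
\cite{BP}.

\hd{1.7.Contents}
Section 2 provides a stable equivalence compatible with duality. The
deformation is constructed in \S3, and positivity is proved in \S4. Sections 5
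and 6 treat $C_4$ and $SD_{16}$, and \S7 treats stable self-equivalences. The
main results are deduced in \S8.

\hd{1.8.Notation}
From now on blocks are taken over $k$, and $E$ is $C_4$, $C_8$ or $SD_{16}$.
Modules are finitely generated right modules, and $Y^*$ is the dual of $Y$. For
splendid and Puig equivalences see \cite[1.8]{KM}. A stable equivalence
{\it lifts} if the bimodule or complex inducing it is isomorphic to a two-sided
tilting complex in the stable category of bimodules.

Identify $P$ with $\mathbb F_9$, so that $E\leqslant\mathbb F_9^\times$ or
$E=\Gamma\mathrm L_1(9)$, and put $\Gamma=k[P\rtimes E]$. With
$x=\sum_{t\ne0}t^{-1}[t]$ and $y=\sum_{t\ne0}t^{-3}[t]$ we have
$kP=k[x,y]/(x^3,y^3)$. An element $\zeta\in\mathbb F_9^\times$ multiplies $x$
by $\zeta$ and $y$ by $\zeta^3$, and the Frobenius map interchanges $x$ and $y$.

\sect{2. Preliminaries}

\hd{2.1.Lemma}(Linckelmann \cite[Theorem 2.1]{L96}.)
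{\it Let an indecomposable bimodule $M$ induce a stable equivalence of Morita
type between indecomposable non-simple symmetric $k$-algebras. Then $M$ sends
simple modules to indecomposable non-projective modules. If all these are
simple, then $M$ induces a Morita equivalence.}

\hd{2.2.Lemma}(Carlson-Rouquier \cite[Theorem 3.2]{CR}.)
{\it If $E$ is $C_4$ or $C_8$, every stable self-equivalence of Morita type of
$\Gamma$ is a Morita equivalence composed with a power of $\Omega$. In
particular it lifts.}

\medskip\noindent
A {\it splendid stable equivalence} is given by a bounded complex of
$\Delta P$-projective $3$-permutation bimodules which is inverse to its dual in
the homotopy category modulo bounded complexes of projective bimodules.

\hd{2.3.Lemma}
{\it There is a splendid stable equivalence between $A$ and $kHe$. If some such
equivalence lifts, then {\bf 1.2} holds for $A$.}

\pf The first statement is Rouquier's theorem, see \cite[Theorem A.2]{L09}.
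Suppose that such a complex $C$ lifts. Projective bimodules are injective, so by
taking two mapping cones with bounded complexes of projective bimodules we can
turn $C$ into a two-sided tilting complex $C'$. The cones of the adjunction maps
of $C'$ are acyclic, and they are homotopy equivalent to bounded complexes of
projective bimodules. Hence they are contractible, and $C'$ is a splendid
Rickard complex. Lift it to $\mathcal O$ by \cite[Theorem 5.2]{R96}, and compose
with the Fong-Reynolds equivalence. \done

\hd{2.4.Lemma}
{\it Assume {\rm(R)}. There is a stable equivalence of Morita type $F$ from $A$
to $\Gamma$ with $F(Y^*)\cong F(Y)^*$ for all $Y$. For $E=SD_{16}$ we may take
the one given by Green correspondence, and it is splendid.}

\pf As $E$ has trivial Schur multiplier, $\Gamma$ is a source algebra of $kHe$.
Consider the trivial source bimodules with vertex $\Delta P$ which induce a
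Morita equivalence between $kHe$ and $\Gamma$. The linear characters of $E$
permute them transitively, and duality permutes them because $e$ is real. The
one which matches $\Theta$ with $k$ is therefore self-dual. We use it to
identify the two module categories.

Let $E$ be cyclic, so that it acts freely on $P-\{1\}$. By Puig's theorem, see
\cite[Theorem 4.1]{BKL}, a stable equivalence is induced by an indecomposable
summand $M$ of
$Ai\otimes_{kP}\mathrm{Ind}_{\Delta P}^{P\times P}(V)\otimes_{kP}\Gamma$.
Here $i$ is a source idempotent associated with $e$, and $V$ is an $E$-stable
indecomposable endopermutation module with vertex $P$. By Dade's classification
\cite{Da}, after applying a power of $\Omega$ we may assume that $V$ is the
summand with vertex $P$ of $W=\bigotimes_{Q\in\mathcal Q}\Omega_{P/Q}(k)$, for an
$E$-stable set $\mathcal Q$ of subgroups of order $3$.

Now $W$ is naturally a $\Gamma$-module. Its tensor factors have dimension $2$,
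so $W^*\cong W\otimes\nu$ for a linear character $\nu$ of $E$ with
$\nu(-1)=(-1)^{|\mathcal Q|}$. The $E$-orbits in $\mathcal Q$ have even length,
so $\nu$ is a square. Hence $V$ has a self-dual extension to $P\rtimes E$. The
Green correspondent of $M$, viewed as a $(\Gamma,\Gamma)$-bimodule, is induced
from an extension of $V$ to $\Delta(P\rtimes E)$. Thus some twist of $M$ by a
linear character of $E$ is self-dual.

Let $E=SD_{16}$. The unique summand $M$ of $1_AkGe$ with vertex $\Delta P$, see
\cite[2.5]{KM}, is self-dual. Let $(Q,e_Q)\leqslant(P,e)$ with
$Q=\langle u\rangle$ of order $3$. The image of $e_Q$ in $C_G(Q)/Q$ is a block of
defect one with two simple modules $\varphi,\varphi'$. Their Green correspondents
in $C_H(Q)/Q$ are both simple or both of length two. In the first case Green
correspondence is a Puig equivalence by {\bf 2.1}. The gluing argument of
\cite[2.11, 6.2, 6.3]{KM} then shows that $M$ induces a splendid stable
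equivalence.

We exclude the second case. The simple $kC_H(Q)e$-modules are the restrictions
of $\Theta$ and $\Theta\otimes\det$. They are self-dual, and are fixed by an
element of $H$ inverting $P$. So this element fixes $\varphi$ and $\varphi'$,
whereas duality interchanges them. Hence the two columns of generalised
decomposition numbers at $(u,e_Q)$ are integral, and $\chi\mapsto\bar\chi$
interchanges them. They have Gram matrix $\mat6336$, and they span the
orthogonal complement of the ordinary columns. Choose $\chi\ne\bar\chi$. By (R),
$\chi-\bar\chi$ lies in this complement, so the difference of the two columns is
$m(\chi-\bar\chi)$ with $m\in\Z$. This gives $6=2m^2$, which is absurd. \done

\sect{3. Gradings and deformations}

\hd{3.1.Notation}
For cyclic $E$ let $R=k[a,b]$. We grade by $\mathbb Q^2$, giving $x,y,a,b$ the
degrees $(1,0)$, $(0,1)$, $(3,-1)$, $(-1,3)$. The {\it total degree} is the sum
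of the coordinates. For $E=SD_{16}$ put $b=a$ and $R=k[a]$, and use only the
total degree. Set
\[ \Gamma_R=\bigl(R[x,y]/(x^3-ay,\;y^3-bx)\bigr)\rtimes E . \]
This is a graded $R$-free lift of $\Gamma$. The Jacobian of the relations is
$-ab$, so $\Gamma_R[1/ab]$ is separable. The coefficient of $x^2y^2$ is a
symmetrising form, and it equals the regular trace divided by $-|E|ab$. Duals
are formed with the anti-automorphism $x\mapsto-x$, $y\mapsto-y$,
$g\mapsto g^{-1}$ $(g\in E)$.

A {\it real pair} $(\Lambda,M)$ consists of a basic indecomposable symmetric
algebra $\Lambda$ and an indecomposable $(\Lambda,\Gamma)$-bimodule $M$ inducing
a stable equivalence $F$ of Morita type, such that the images $X_i=F(S_i)$ of
the simple modules $S_i$ $(i\in I)$ are self-dual. For $E=C_4$ and $SD_{16}$ we
also require $|I|=4$ and $7$, respectively. By {\bf 2.4} and \cite{Ki,Wa}, a
block satisfying (R) gives a real pair. We write $e_i$ for the primitive
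idempotents and $c_{ij}$ for the Cartan invariants of $\Lambda$.

\hd{3.2.Lemma}
{\it A real pair can be graded so that $X_i^*\cong X_i$ as graded modules. It
has a graded $R$-free lift $(\Lambda_R,M_R)$ with the following properties.
\begin{enumerate}
\item[(i)] $M_R$ induces a stable equivalence of Morita type between
$\Lambda_R$ and $\Gamma_R$.
\item[(ii)] $\Lambda_R[1/ab]$ is separable, and the symmetrising form of
$\End_{\Gamma_R}(M_R)$ restricts to one of $\Lambda_R$, of degree $-\deg(ab)$.
\item[(iii)] $\Lambda_R$ has a graded $R$-linear anti-automorphism $*$ fixing
each $e_i$, and $M_R$ intertwines the resulting duality with that of $\Gamma_R$.
\item[(iv)] Total degrees are integers. There is a partition $I=I_0\sqcup I_1$
such that $-1\in E$ acts on $(X_i)_n$ as $(-1)^{n+\varepsilon}$ for
$i\in I_\varepsilon$. The total degrees in $e_i\Lambda_Re_j$ are even if $i,j$
lie in the same part, and odd otherwise.
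\item[(v)] For cyclic $E$ put
$\Delta=\{(m,n)\in\Z^2\mid m+3n\equiv0\bmod|E|\}$. There are
$\pi_i\in\mathbb Q^2$ such that $e_i\Lambda_Re_j$ has its degrees in
$\pi_i-\pi_j+\Delta$.
\end{enumerate}}

\pf Put $\mathcal E=\End_\Gamma(M)\supseteq\Lambda$. The bimodule
$\mathcal E/\Lambda$ is projective, hence injective. So
\begin{equation}\label{van}
\HH^n(\Lambda,\mathcal E/\Lambda)=0\qquad(n\geqslant1).
\end{equation}

Let $T$ be the torus acting on $\Gamma$ through the grading. The pairs $(t,g)$,
with $t\in T$ and $g$ a $t$-semilinear automorphism of $M_\Gamma$, form a
connected extension $\mathcal G$ of $T$ by $\mathcal E^\times$. By \eqref{van}
for $n=1$, the $\mathcal E^\times$-orbit of $\Lambda$ in the scheme of
subalgebras of $\mathcal E$ is open. So are its translates, and therefore it is
$\mathcal G$-stable. Thus the stabiliser of $\Lambda$ in $\mathcal G$ maps onto
$T$. An element of the kernel induces an automorphism of $\Lambda$ that fixes
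the isomorphism class of $M$, and such an automorphism is inner. So the kernel
is $\Lambda^\times\cdot\mathrm{Aut}({}_\Lambda M_\Gamma)$, with maximal torus
$\prod k^\times e_i$. A maximal torus of the stabiliser containing this one
gives a grading of $(\Lambda,M)$. By conjugacy of maximal tori, the grading is
unique up to isomorphism and shifts of the $e_iM$. There is exactly one choice
of shifts with $X_i^*\cong X_i$.

Lift $M_\Gamma$ to a graded projective $\Gamma_R$-module $M_R$, with
endomorphism algebra $\mathcal E_R$. We lift the subalgebra $\Lambda$ modulo
successive powers of $(a,b)$. At each step the obstruction lies in a sum of
copies of $\HH^2(\Lambda,\mathcal E/\Lambda)$. Two lifts differ, up to
conjugation, by a class in a sum of copies of
$\HH^1(\Lambda,\mathcal E/\Lambda)$. The process stops for reasons of degree. By
\eqref{van} we get a graded lift $\Lambda_R\subseteq\mathcal E_R$, unique up to
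conjugation.

A graded $R$-free module or bimodule with projective reduction is projective.
Applied to $M_R$ and to the cokernels of the two adjunction units, this gives
(i). The algebra $\mathcal E_R[1/ab]$ is separable, so it is a projective
bimodule over $\Lambda_R[1/ab]$, and so is its summand $\Lambda_R[1/ab]$. The
composite $\Lambda\to\mathcal E\cong\mathcal E^*\to\Lambda^*$ is a stable
isomorphism of indecomposable non-projective bimodules, hence an isomorphism.
This gives (ii).

The real pair $(\Lambda^{\rm op},M^*)$ has the same modules $X_i$, so it is
isomorphic to $(\Lambda,M)$ by {\bf 2.1}. The two uniqueness statements above
now give (iii).

An indecomposable graded $\Gamma$-module has a class $\pi\in\mathbb Q/2\Z$ such
that $-1$ acts in total degree $n$ as $(-1)^{n-\pi}$. Duality negates $\pi$, and
there are no extensions of degree zero between different classes. Apply this to
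the $X_i$ and the arrows of $\Lambda$ to get (iv). The same argument with $E$ in
place of $\langle-1\rangle$ gives (v). \done

\hd{3.3.Notation}
Let $\hL=\Lambda_R/(a-b)$, graded by total degree, and write
\[ \Sigma=\hL/(a-1)=\prod_\chi\End(V_\chi). \]
By {\bf 3.2(iv)} we may view $\hL$ as a graded subalgebra of $\Sigma[z^{\pm1}]$,
where $z^2=a$. Its symmetrising form is $a^{-2}\sigma$, where
$\sigma=\sum\sigma_\chi\tr_{V_\chi}$ and all $\sigma_\chi\ne0$. Put
$d_{\chi i}=\dim V_\chi e_i$ and $d_i=(d_{\chi i})_\chi$. Then
$c_{ij}=d_i\cdot d_j$, and the $d_i$ form a basis of a lattice $L$.

\hd{3.4.Lemma}
{\it The lattice $L$ is primitive, and $*$ fixes each $\chi$. After reordering
the coordinates and changing their signs, $L$ is defined by
\begin{align*}
&x_1+x_2+x_3+x_4=x_5=x_6&&\text{if }E=C_4,\\
&x_1+x_2+x_3=x_4+x_5+x_6=x_7+x_8+x_9&&\text{if }E=SD_{16}.
\end{align*}
In these two cases the $d_i$ determine $\sigma$ up to a scalar.}

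\pf Let $L_\Gamma$ be the corresponding lattice for $\Gamma$, and let $\mu$ be
the map on characters induced by $M_R$. By {\bf 3.2(i)}, $\mu$ induces an
isomorphism between the quotients by $L_\Gamma$ and by $L$, and an isometry
$L_\Gamma^\perp\to L^\perp$. The simple modules of $\Gamma_R/(a-1,b-1)$ are those
of $E$, together with those supported on the eight points $(t,t^3)$,
$t\in\mathbb F_9^\times$. Hence $L_\Gamma$ is primitive, and duality fixes
$L_\Gamma^\perp$ pointwise. So $L$ is primitive, and $*$ is trivial on both $L$
and $L^\perp$.

By {\bf 3.1} and {\bf 3.2(ii)}, $\sigma$ is proportional to the reduction modulo
$3$ of the image of the regular character under $\mu$. Also $\sigma(e_i)=0$,
because $a^{-2}\sigma(e_i)\in k[a]$. So $\sigma$ is proportional to a vector in
$L^\perp/3L^\perp$ with no zero coordinate.

The Gram matrix of $L_\Gamma^\perp$ is $\mat5445$ for $C_4$ and $\mat6336$ for
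$SD_{16}$. The supports of the corresponding basis vectors of $L^\perp$ cover
all $|I|+2$ coordinates. This rules out entries $\pm2$ and gives the stated
equations. In both cases $L^\perp/3L^\perp$ has, up to sign, just one vector with
no zero coordinate. \done

\medskip\noindent
In these signed coordinates the $d_i$ are {\it coherent}: no coordinate is
positive in one of them and negative in another.

\sect{4. Positivity of the grading}

\noindent
Call a real pair {\it positive} if $\hL$ has no negative degrees and its degree
zero part is $\bigoplus ke_i$.

\hd{4.1.Lemma}
{\it If all $d_{\chi i}\leqslant1$, the pair is positive. This applies if
$E=SD_{16}$ and all $c_{ii}\leqslant5$.}

\pf The ring $e_j\hL e_j$ is commutative, reduced and finite over $k[a]$. So it
has no negative degrees, and its degree zero part is $k$. Let
$0\ne f\in e_i\hL e_j$ be homogeneous. Since $*$ fixes each $\chi$, we have
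$f^*f\ne0$. Hence $\deg f\geqslant0$, and equality forces $i=j$. For $SD_{16}$, a
vector in $L$ with an entry of absolute value at least $2$ has norm at least
$6$. \done

\medskip\noindent
For cyclic $E$ no bound is needed. Write a degree as $r\deg a+s\deg b$, and call
$r$ and $s$ its {\it $a$-degree} and {\it $b$-degree}. Put
$\Delta_0=\Z\deg a+\Z\deg b$.

\hd{4.2.Lemma}
{\it Let $E$ be cyclic. Then all $a$-degrees and $b$-degrees in $\Lambda_R$ are
non-negative, and the pair is positive. The degree zero part of
$e_i\Lambda_R[1/ab]e_i$ is commutative.}

\pf We consider modules graded by a lattice $\Delta_1\supseteq\Delta_0$ containing
all the degrees in $\Lambda_R$. Put $P_i=e_i\Lambda_R$.

{\it Step 1: inverting $a$.} Our modules are the $\Delta_0$-graded modules over
the covering algebra of $\Lambda_R$ with group $\Delta_1/\Delta_0$. On setting
$a=1$, this algebra becomes a $\Z$-graded $k[b]$-order $\mathfrak L$ in
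$\Sigma'[b^{\pm1}]$, with $\Sigma'$ semisimple. By {\bf 3.2(ii)} it is self-dual
for $b^{-1}$ times a non-degenerate trace form of $\Sigma'$.

For each simple $\Sigma'$-module $V$, choose an unrefinable chain of graded
$\mathfrak L$-lattices in $V[b^{\pm1}]$ that is stable under $b^{\pm1}$. Let
$\mathcal H$ be the hereditary order stabilising these chains, and let $\rad$
denote the graded radical. Then $\rad\mathfrak L\subseteq\rad\mathcal H$. The
dual of $\mathcal H$ is $\rad\mathcal H$, so
$\rad\mathcal H\subseteq\mathfrak L$. The two radicals are thus equal, say to
$\mathfrak r$. In particular $\mathcal H$ is the idealiser of $\mathfrak r$, and
does not depend on the choices.

The subalgebra $\mathfrak L/\mathfrak r$ of $\mathcal H/\mathfrak r$ is its own
annihilator for the induced form. So
$\dim f(\mathcal H/\mathfrak r)f'=2\dim f(\mathfrak L/\mathfrak r)f'$ for
homogeneous primitive idempotents $f,f'$ of $\mathfrak L$. In particular
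$f(\mathcal H/\mathfrak r)f=k\times k$.

In terms of $\Lambda_R$ this says the following. The graded
$\mathcal H$-lattices in each graded simple $\Lambda_R[1/ab]$-module $V$ form a
chain $\mathfrak E_V$. The union of these chains is partitioned into pairs. The
indecomposable graded projective $\Lambda_R[1/a]$-modules are the fibre products
of paired lattices over their common top. Inverting $b$ instead gives chains
$\mathfrak F_V$ with the same properties.

{\it Step 2: bands.} We have $P_i=P_i[1/a]\cap P_i[1/b]$. So the graded projective
modules embed fully in the category of graded projective modules over
$\Lambda_R[1/a]$ and $\Lambda_R[1/b]$ glued by an isomorphism over
$\Lambda_R[1/ab]$. By Step 1, these are the representations by invertible
matrices of the bunch of chains $(\mathfrak E_V,\mathfrak F_V)_V$. The
indecomposable ones are the bands \cite{Bo}, see also \cite{BD}.

A band is given by an invertible Jordan block, of size $m$ say, and an aperiodic
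cyclic word. The letters are triples $(V,U,U')$ with $U\in\mathfrak E_V$ and
$U'\in\mathfrak F_V$. Consecutive letters are linked alternately by the two
pairings. The band determines the word up to rotation and reversal, and its
localisation is the sum of the $V^m$ over all positions of the word. Let $w_i$
be the word of $P_i$. Since $d_i$ is primitive, $m=1$.

{\it Step 3: duality fixes every letter.} Let $\dagger$ be
$\Hom(-,\Lambda_R)$ twisted by $*$. It acts on letters and fixes $P_i$. So there
is a symmetry $\tau$ of the polygon underlying $w_i$, preserving the two kinds
of link, which carries each letter to its image under $\dagger$. Replacing $*$
by an odd power, we may assume for every $i$ that $\tau$ has $2$-power order.
Such symmetries act freely on the positions. Moreover $Ve_j$ and $V^\dagger e_j$
have the same rank. Thus $\tau\ne1$ would make $c_{ij}$ even for all $j$. But the
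Cartan determinant of $\Lambda$ is that of $\Gamma$, a power of $3$. Hence
$\tau=1$.

{\it Step 4.} Let $f:U\to U_1$ be a non-zero homogeneous map between
$\dagger$-fixed members of the chains $\mathfrak E$. Then $f^\dagger f$ is an
injective endomorphism of $U$ of degree $2\deg f$. Some power of it is a non-zero
scalar multiple of $a^rb^s$, and $s\geqslant0$. Hence the $b$-degree of $f$ is
non-negative, and if it is zero then $f$ is an isomorphism. The same holds for
$\mathfrak F$ and the $a$-degree. This proves the first assertion.

It also shows that each chain has at most one $\dagger$-fixed member. So a
module $V$ occurring in some $w_i$ determines its letter, and hence the whole
word. If $V$ occurred twice in $w_i$, the word would have a non-trivial
symmetry. A rotation is excluded by aperiodicity, and a reflection would pair a
lattice with itself. So $P_i[1/ab]$ is multiplicity free, which gives the last
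assertion. The degree zero endomorphisms of $P_i$ form a local subalgebra of a
product of copies of $k$, so they are scalars. Finally, a non-zero map
$P_i\to P_j$ of degree zero forces $w_i=w_j$, whence $d_i=d_j$ and $i=j$. \done

\hd{4.3.Lemma}
{\it For a positive pair, $\hL_1=z\bigoplus W_{ij}$, where $i,j$ run through
indices in different parts. Here $W_{ji}=W_{ij}^*$, and $W_{ij}$ is an isotropic
subspace of $e_i\Sigma e_j$ of dimension $c_{ij}/2$ for the form
$\sigma(vw^*)$. The graded $k[a]$-algebra $\hL$ is determined by the $d_i$, the
partition, $\sigma$ and the $W_{ij}$.}

\pf Since $\hL$ is self-dual for $a^{-2}\sigma$, the coefficient spaces of $z^n$
and $z^{2-n}$ are annihilators of each other in the even or odd part of
$\Sigma$. For $n=1$ this gives the assertion on $W_{ij}$. The space for $n=2$ is
defined by the equations $\sigma(e_iv)=0$. For $n\geqslant3$ there is no condition
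except parity. \done

\hd{4.4.Notation}
For a positive pair put $n_{ij}=c_{ij}/2$ if $i,j$ lie in different parts, and
$n_{ij}=0$ otherwise. Set $N=(n_{ij})$,
$K_\varepsilon=(c_{ij}-4\delta_{ij})_{i,j\in I_\varepsilon}$ and
$K=K_0\oplus K_1$. By {\bf 4.3}, the graded Cartan matrix of $\Lambda$ is
$q^2D(u)$, where
\[ u=q+q^{-1},\qquad D(u)=u^2+uN+K . \]

\hd{4.5.Lemma}
{\it Consider a positive pair with $E=C_4$ or $SD_{16}$.
\begin{enumerate}
\item[(i)] The determinant of $D(u)$ is $(u^2-1)^2(u^2-3)^2$ for $C_4$, and
$(u^2-1)^3(u^2-3)^2(u^4-4u^2+1)$ for $SD_{16}$. The matrix $D(\sqrt3)$ has
corank $2$.
\item[(ii)] $N$ has an eigenvalue $\geqslant2$, and each $K_\varepsilon$ has a
positive eigenvalue.
\item[(iii)] $K_1$ is unimodular, and $K_0$ has cokernel $(\Z/3)^2$.
\end{enumerate}}

\pf The cokernel of $D(u)$ over $\Z[q^{\pm1}]$ is the Grothendieck group of the
graded stable category. Computed over $\Gamma$, it is the quotient of
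$\Z\,\mathrm{Irr}(E)[q^{\pm1}]$ by the class function
$s(g)=\prod_\lambda(1+\lambda q+\lambda^2q^2)$. Here $\lambda$ runs over the lifts
to $\mathbb C$ of the two eigenvalues of $g$. The value of $q^{-2}s(g)$ is
$(u\pm1)^2$ for $g=\pm1$, is $u^2-1$ for a reflection, and is $u^2-3$ on both
classes of order $4$. Its values on the two classes of order $8$ have product
$u^4-4u^2+1$. This gives (i).

The corank of $D(-1)$ is smaller than the multiplicity of the root $-1$ of
$\det D$. So the form $D'(-1)=N-2$ is degenerate on the kernel of $D(-1)$. Thus
there is a real vector $r=(r_0,r_1)\ne0$ with $D(-1)r=0$ and $r^TNr=2|r|^2$. It
follows that $r_0,r_1\ne0$ and
$r_\varepsilon^TK_\varepsilon r_\varepsilon=|r_{1-\varepsilon}|^2$. This gives (ii).

Put $q=\sqrt{-1}$, so that $D(u)=K$. Then $s(g)=3$ on the two classes of order
$4$, and $s(g)$ is a unit on the others. So the cokernel of $K$ over
$\Z[\sqrt{-1}]$ is $\mathbb F_9^2$. The class of $S_i$ has the coordinates
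$\sum_n\tr(g|(X_i)_n)q^n$, where $g$ has order $4$ and traces are Brauer
characters. Let $i\in I_1$. Self-duality and $g^{-1}=-g$ give
\[ \tr(g|(X_i)_{-n})=(-1)^{n+1}\tr(g|(X_i)_n), \]
so the sum vanishes. This gives (iii). \done

\sect{5. Inertial quotient $C_4$}

\noindent
Let $E=C_4$. Choose a character of $\mathbb Q^2/\Delta_0$ whose value on $(1,0)$
has order $8$. It defines compatible $R$-linear automorphisms $\theta$ of
$\Lambda_R$, $M_R$ and $\Gamma_R$. For $\Gamma_R$ it interchanges the two
$E$-orbits of non-zero points. So $\theta$ is non-trivial on $L^\perp$ and trivial
on $L$. Hence it interchanges the characters numbered $5$ and $6$ in {\bf 3.4},
and fixes the others.

\hd{5.1.Lemma}
{\it Write vectors in $L$ by their first four coordinates. Up to symmetry,
$I_1=\{0\}$, $I_0=\{1,2,3\}$ and}
\[ d_0=(1,1,-1,0),\ \ d_1=(1,1,0,-1),\ \ d_2=(1,0,-1,0),\ \ d_3=(0,1,-1,0). \]

\pf By {\bf 3.2(v)} and {\bf 4.2}, $\theta$ has order at most $2$ on
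$e_i\Sigma e_i$, and its fixed ring is commutative. So the entries of $d_i$ have
absolute value at most $2$, and their sum $x_5$ has absolute value at most $1$.
Each $d_i$ is primitive. By {\bf 4.5}, $|I_0|$ is $2$ or $3$.

Suppose that $|I_0|=2$. Then $K_0=3K'$ with $\det K'=\det K_1=\pm1$. Up to order
and sign, the possible vectors with norm congruent to $1$ modulo $3$ are
\[ (1,1,-1,-1),\qquad(2,-1,0,0),\qquad(2,1,-1,-2). \]
They give the diagonal entries $0,1,2$ in $K'$. Two coherent vectors of the first
kind coincide. Coherent vectors of the first and third kinds have product $6$,
and two of the second kind have positive product. So $K'$ is $\mat0111$ or
$\mat1112$. Let $N_{01}$ be the off-diagonal block of $N$. As $D(\sqrt3)$ has
corank $2$, we have $K_1+3=N_{01}^T(K'+1)^{-1}N_{01}$. Hence
\[ (\det N_{01})^2\equiv\det(K'+1)\det K'\equiv2\pmod3, \]
which is impossible.

So $I_1=\{0\}$ and $c_{00}=5$, and we may take $d_0$ as stated. By {\bf 4.5(i)},
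the matrix $Z=(4c_{ij}-4\delta_{ij}-3n_{i0}n_{j0})_{i,j\in I_0}$ has rank one. The
possible vectors coherent with $d_0$ and having even product with it are listed
below, up to interchanging the first two coordinates. Each is followed by its
diagonal entry in $Z$.
\[\begin{array}{lr@{\qquad}lr@{\qquad}lr}
(1,0,-1,0)&1&(1,0,-1,1)&4&(1,1,0,-1)&4\\
(0,0,0,1)&5&(1,1,-2,1)&5&(2,1,-1,-1)&5\\
(1,1,-2,0)&8&(2,2,-2,-1)&8&(2,0,0,-1)&12\\
(2,0,-2,1)&13&(1,1,0,-2)&17&(2,1,-1,-2)&24
\end{array}\]
The three diagonal entries must agree modulo rational squares. By coherence,
all three vectors then come from the first row. For any three of
$(1,0,-1,0)$, $(0,1,-1,0)$, $(1,0,-1,1)$, $(0,1,-1,1)$, the product
$Z_{12}Z_{13}Z_{23}$ is negative, so $Z$ does not have rank one. Only the stated
triple remains. \done

\hd{5.2.Lemma}
{\it For $E=C_4$, all real pairs have isomorphic algebras $\Lambda$.}

\pf By {\bf 3.4}, {\bf 4.3} and {\bf 5.1}, it suffices to determine the spaces
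$W_{i0}$. We may rescale their coordinates independently, by changing bases in
the lines $V_\chi e_i$ with $i\ne0$. Each $W_{i0}$ is maximal isotropic for a
non-degenerate diagonal form. So $W_{20}$ and $W_{30}$ are lines in $k^2$ with
both coordinates non-zero, and they can be normalised.

On the plane $W=W_{10}$ the four coordinates $l_1,l_2,l_5,l_6$ are non-zero. Their
squares satisfy a linear relation with non-zero coefficients. So they are either
pairwise independent, or proportional in two pairs.

In the second case, take the idempotent of $e_1\Sigma e_1$ supported on one pair.
The commutator with it is a $k[a]$-linear derivation of $\hL$ of degree zero. It
is not scalar on $W$, so it is not inner. By {\bf 3.2(i)}, the algebra
$\Gamma_R/(a-b)$ has such an outer derivation too. Since $E$ acts freely, we can
change the latter by an inner derivation so that it kills $kE$ and sends $x,y$
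to $cx,c'y$, with $c,c'\in k$. The relations $x^3=ay$ and $y^3=ax$ give
$c=c'=0$, a contradiction.

So the coordinates define four distinct points on the projective line of $W$.
The automorphism $\theta$ fixes two of them and interchanges the other two. Hence
their cross-ratio is $-1$, and this determines $W$ up to rescaling. \done

\sect{6. Inertial quotient $SD_{16}$}

\noindent
In this section $E=SD_{16}$.

\hd{6.1.Lemma}(Mutation at $i$.)
{\it Let $(\Lambda,M)$ be a real pair with all $c_{jj}\leqslant5$, and let
$c_{ii}=3$. Then there is a real pair $(\Lambda',M')$ such that $M'$ lifts if and
only if $M$ lifts. Its partition is obtained by moving $i$ to the other part.
Its Cartan matrix is the Gram matrix of $-d_i$ and the $d_j-m_jd_i$ $(j\ne i)$,
where $m_j=c_{ij}$ if $j$ lies in the part of $i$, and $m_j=n_{ij}$ otherwise.}

\pf The symmetric algebra $e_i\Lambda e_i$ has a basis in degrees $0,2,4$. So it
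is $k[f]/(f^3)$ with $\deg f=2$. Put $P_j=e_j\Lambda$. We claim that
$\Hom(P_i,P_j)$ needs exactly $m_j$ generators over this ring. For $j$ in the
part of $i$ this is clear, since the space lies in degree $2$. For $j$ in the
other part we have $n_{ij}\leqslant1$. If $n_{ij}=1$, then $W_{ji}$ is a line in
$k^2$ with both coordinates non-zero, and $e_i\hL_2e_i$ projects onto these two
coordinates. So $f$ maps degree $1$ onto degree $3$.

Let $\Lambda'$ be the endomorphism algebra of the Okuyama tilting complex
\[ (P_i\to0)\oplus\bigoplus_{j\ne i}(P_i^{m_j}\to P_j). \]
Let $M'$ represent the composite of this derived equivalence with $F$. The simple
$\Lambda'$-modules correspond to the $S_j$ $(j\ne i)$ and to
$\ker(f|P_i)[1]$. The last object is stably isomorphic to $fP_i$. As $f^*$ is a
multiple of $f$, the module $fP_i$ is self-dual about degree $3$. So the new pair
is real, and the parity of $i$ changes. The Cartan matrix is read from the terms
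of the complex. \done

\medskip\noindent
In particular, for $j\ne i$ the number $c_{jj}$ increases by $c_{ij}^2$ if $j$
lies in the part of $i$, and decreases by $n_{ij}$ otherwise.

\hd{6.2.Notation}
Call the nine coordinates in {\bf 3.4} {\it points}, and write their three
triples as $\alpha_r,\beta_r,\gamma_r$ $(r=1,2,3)$. Each point has a sign. If all
$c_{ii}\leqslant5$, we identify $d_i$ with its support, a set of $c_{ii}$ points.
The possible sets are as follows.
\begin{itemize}
\item A $2$-set consists of two points of opposite signs in one triple.
\item A $3$-set has one point in each triple, all of the same sign.
\item A $4$-set is a union of $2$-sets in two different triples.
\item A $5$-set consists of a triple with mixed signs, together with one point of
its majority sign from each of the other triples.
\end{itemize}
We call the pair {\it standard} if, for a suitable labelling, its two parts are
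\[ \{\alpha_3\beta_3\gamma_1\gamma_2\gamma_3\},\qquad
\{\gamma_1\gamma_3,\ \gamma_2\gamma_3,\ \alpha_1\beta_3\gamma_1,\
\alpha_2\beta_3\gamma_2,\ \alpha_3\beta_1\gamma_1,\ \alpha_3\beta_2\gamma_2\}. \]

\hd{6.3.Lemma}
{\it A real pair with all $c_{ii}\leqslant4$ can be mutated to a standard pair.}

\pf Let $J$ be the smaller part and $J'$ the other, with matrices $K_J$ and
$K_{J'}$. In each of the three steps below, the sets in $J'$ have at most $4$
points and those in $J$ at most $5$. So sets in different parts meet in $0$ or
$2$ points, and $N$ is the adjacency matrix of a graph. Comparing the
coefficients of $u^{-2}$ and $u^{-4}$ in $\log\det(u^{-2}D(u))$ with
{\bf 4.5(i)} gives
\begin{gather}
\tr K-\tfrac12\tr N^2=-13,\label{t1}\\
\tr K^2-2\tr N^2K+\tfrac12\tr N^4=35.\label{t2}
\end{gather}
A {\it candidate} is a set $X$ as in {\bf 6.2} with $|X|\leqslant4$ that meets each
member of $J$ in $0$ or $2$ points. Its {\it score} is $2-|X|$ plus the number of
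members of $J$ that it meets. By \eqref{t1}, the scores of the members of $J'$ have
the sum
\[ s=\sum_{Y\in J}(|Y|-2)-1 . \]
We also use that every point lies in some $d_i$, and that the $d_i$ are linearly
independent.

\smallskip
{\it Step 1: $|J|=3$, and all sets have at most $4$ points.} Since $\det K_J$ is
odd, $J$ contains a $3$-set. If some $3$-set in $J$ meets each of the other two
members in at most one point, mutation at it leads to Step 2. Suppose not. Write
$J=\{X,Y,Z\}$ with $|X|=3$ and $|X\cap Y|=2$. Put $h=4-|Z|$, $v=|X\cap Z|$ and
$w=|Y\cap Z|$.

If $|Y|=3$, then $\det K_J=3h+4vw+v^2+w^2$. Here $v,w\leqslant2$. Moreover
$v,w\leqslant1$ if $h=2$, and $\max(v,w)=2$ if $h=1$. By {\bf 4.5(iii)} the
determinant is $1$ or $9$, so $h=0$ and $\{v,w\}=\{0,1\}$. Write
$X=\alpha_1\beta_1\gamma_1$ and $Y=\alpha_1\beta_1\gamma_2$. A candidate contains
both or neither of $\gamma_1,\gamma_2$, hence neither, as their signs agree. So it
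contains both or neither of $\alpha_1,\beta_1$. The same holds for $X,Y,Z$. Thus
these two coordinates agree on $L$, which is false.

If $|Y|=4$, then $K_J$ has rank at least $2$ modulo $3$. So
$\det K_J=4h+4vw+w^2$ equals $1$, that is, $h=v=0$ and $w=1$. We may write
\[ X=\alpha_1\beta_1\gamma_1,\qquad Y=\alpha_1\alpha_2\beta_1\beta_2,\qquad
Z=\alpha_2\alpha_3\gamma_2\gamma_3, \]
where $\gamma_3$ has the sign of $\alpha_2$. The only candidates of positive score
are $\gamma_2\gamma_3$, $\alpha_2\beta_2\gamma_3$ and
$\alpha_1\alpha_2\gamma_1\gamma_3$. Each has score $1$, whereas $s=4$. This is a
contradiction.

\smallskip
{\it Step 2: $|J|=2$.} A $5$-set meets every $3$-set and every $5$-set. So by
{\bf 4.5(ii),(iii)}, either $J$ consists of two $4$-sets meeting in three points,
or it consists of a $4$-set and an $m$-set meeting in one point.

In the first case write
$J=\{\alpha_1\alpha_2\beta_1\beta_2,\ \alpha_1\alpha_2\beta_1\beta_3\}$. A
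candidate avoids $\beta_2$ and $\beta_3$, and then it cannot contain $\alpha_3$.
So $\alpha_3$ lies in no $d_i$, which is impossible.

In the second case $K_J$ is unimodular. So $|\det K_{J'}|=9$, and all
$4\times4$ minors of $K_{J'}$ are divisible by $3$. We go through the values of
$m$.

{\it Case $m=2$.} Write $J=\{\alpha_1\alpha_2,\ \alpha_1\alpha_3\beta_1\beta_2\}$,
where $\beta_2$ has the sign of $\alpha_3$. Then $s=1$, and the only candidate of
positive score is $\beta_1\beta_2$, with score $1$. Those of score $0$ are the
$3$-sets $\alpha_3\beta_2\gamma_r$, the $2$-sets in the $\gamma$-triple, and one
set $\alpha_1\alpha_2\beta_t\beta_3$ with $t\in\{1,2\}$. The last must lie in $J'$,
to cover $\beta_3$. If $J'$ has at most one $3$-set, the graph of $N$ is $A_4$ or
$D_5$ together with isolated vertices, contrary to {\bf 4.5(ii)}. If it has two,
then $|\det K_{J'}|$ is $7$ or $37$, according as $t=1$ or $2$. If it has three,
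the values are $27$ and $81$. So this case does not occur.

{\it Case $m=5$.} Write
$J=\{\alpha_3\beta_3\gamma_1\gamma_2\gamma_3,\ \alpha_1\alpha_3\beta_1\beta_2\}$,
where $\beta_1,\gamma_1,\gamma_2$ have the sign of $\alpha_3$. Then $s=4$. The
candidates of positive score are $\beta_1\beta_2$, $\gamma_r\gamma_3$ and
$\alpha_3\beta_1\gamma_r$ $(r=1,2)$, all with score $1$. The last four are linearly
dependent. So $J'$ contains $\beta_1\beta_2$ and three of them. The corresponding
principal minor is $-1$ or $-25$. So this case does not occur either.

{\it Case $m=4$.} Write
$J=\{\alpha_1\alpha_2\beta_1\beta_2,\ \alpha_1\alpha_3\gamma_1\gamma_2\}$, where
$\alpha_1,\beta_1,\gamma_1$ have the same sign. Then $s=3$. The candidates of
positive score are $\beta_1\beta_2$, $\gamma_1\gamma_2$ and
$\alpha_1\beta_1\gamma_1$, each with score $1$. So all three lie in $J'$. A
candidate containing $\beta_3$ is one of
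\[ \alpha_3\beta_3\gamma_2,\qquad\alpha_1\alpha_3\beta_1\beta_3,\qquad
\alpha_1\alpha_3\beta_2\beta_3 . \]
Together with those three sets, it gives a principal minor of absolute value $1$,
$25$ or $9$, respectively. Hence $J'$ contains $\alpha_1\alpha_3\beta_2\beta_3$,
and by symmetry $\alpha_1\alpha_2\gamma_2\gamma_3$.

Mutate at $\alpha_1\beta_1\gamma_1$. The sizes become $3,3,3$ in $J$ and
$3,3,5,5$ in $J'$. Then mutate at one of the two original members of $J$. The
sizes become $4,3$ in $J$, with intersection $1$, and $2,3,3,4,4$ in $J'$. This is
the next case.

{\it Case $m=3$.} Mutation at the $3$-set in $J$ leads to Step 3.

\smallskip
{\it Step 3: $J=\{\alpha_3\beta_3\gamma_1\gamma_2\gamma_3\}$}, where $\gamma_3$
has the minority sign. Now $s=2$. The candidates of positive score are
$\gamma_1\gamma_3$ and $\gamma_2\gamma_3$, each with score $1$. Those of score $0$
fall into two families,
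\[ \{\alpha_1\alpha_2,\ \alpha_r\beta_3\gamma_t\}\quad\text{and}\quad
\{\beta_1\beta_2,\ \alpha_3\beta_r\gamma_t\}\qquad(r,t\in\{1,2\}). \]
By linear independence $J'$ has two members in each family. They are either the
$2$-set and a $3$-set, or two $3$-sets with different $r$.

Let $m_1$ be the number of $2$-sets among these four members. Let $m_2$ count the
pairs of $3$-sets in the same family with equal $t$. Let $m_3$ count the pairs of
$3$-sets in different families with different $t$. If $n$ is the column of $N$
belonging to $J$, the left side of \eqref{t2} equals
\[ \tr(K_{J'}-nn^T)^2+1-2|n|^2=31+2(m_1+m_2+m_3). \]
So $m_1+m_2+m_3=2$. Up to symmetry there are five configurations:
\[\begin{array}{c|ccccc}
(m_1,m_2,m_3)&(0,0,2)&(0,2,0)&(1,0,1)&(1,1,0)&(2,0,0)\\ \hline
|\det K_{J'}|&9&153&13&93&33
\end{array}\]
Only the first is allowed by {\bf 4.5(iii)}, and it is the standard one. \done

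\hd{6.4.Lemma}
{\it The graded algebras $\Lambda$ of two standard pairs are isomorphic, in a way
that identifies their dualities on graded modules up to isomorphism.}

\pf Let $0$ be the index of the $5$-set. Each $W_{i0}$ is a line in $k^2$ with
both coordinates non-zero. We normalise these lines by changing bases in the
$V_\chi e_i$ with $i\ne0$. So $\hL$ is unique, by {\bf 3.4} and {\bf 4.3}.

The two anti-automorphisms differ by a graded automorphism fixing $a$, the $e_i$
and the $\chi$. This is conjugation by a diagonal element $(t_{\chi i})$ such that
$t_{\chi i}/t_{\chi0}$ is constant for $\chi\in d_i\cap d_0$. Each point outside
$d_0$ lies in just one $d_i$. Hence $(t_{\chi i})$ is the product of a central
element and an element of $\prod k^\times e_i$, and the automorphism is inner.
\done

\sect{7. Stable self-equivalences of $\Gamma$}

\hd{7.1.Lemma}
{\it Let $E=SD_{16}$, and let $\Phi$ be a $\Z$-graded stable self-equivalence of
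Morita type of $\Gamma$. If $\Phi(Y^*)\cong\Phi(Y)^*$ for all graded modules $Y$,
then $\Phi$ lifts.}

\pf For a graded module $Y$ put $\mathsf H=\Ext^*_{kP}(k,Y)$. It is finitely
generated over the polynomial ring $k[\xi,\eta]$, whose generators have
cohomological degree $2$ and internal degree $-3$. Define the {\it weight} of a
class to be its internal degree plus $3/2$ times its cohomological degree. For
$Y=k$ the weights are $0,\frac12,1$, and the negative Tate cohomology has weights
at least $\frac32$.

For a non-zero linear form $t$ in $x,y$ put
$\mathsf H^t=\Ext^*_{k[t]/(t^3)}(k,Y)$. The {\it centre} of a graded Jordan block
of $t$ is the mean of its degrees. A non-free block with centre $c$ contributes
the weights $c$ and $c+\frac12$ to $\mathsf H^t$ in positive degrees.

{\it Step 1: restriction to $t$.} Complete $t$ to a basis $t,t'$, and take
$\xi,\eta$ dual to $t^3,t'^3$. Let $\mathsf H'$ be the cohomology of $Y$ over
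$k[t,t']/(t^3)$, and invert $\xi$ throughout. With weights as subscripts, change
of rings gives the exact sequences
\begin{gather*}
\mathsf H_w\xrightarrow{\eta}\mathsf H_w\to\mathsf H'_w\to
\mathsf H_{w+3/2}\xrightarrow{\eta}\mathsf H_{w+3/2},\\
\mathsf H^t_{w-1/2}\to\mathsf H'_w\to\mathsf H^t_w\xrightarrow{t'}
\mathsf H^t_{w+1}.
\end{gather*}
Let $w_0$ be the largest weight in $\mathsf H^t$. For $w>w_0+\frac12$ we have
$\mathsf H'_w=0$. So $\eta$ is surjective on $\mathsf H_w$, and hence bijective by
finite generation. Consequently restriction $\mathsf H_w\to\mathsf H^t_w$ is
surjective for $w>w_0-1$.

Let $E_t$ be the stabiliser of the vector $t$; it has order at most $2$. Suppose
that $\mathsf H^t_{w_0}$ has a non-zero $E_t$-fixed class. Multiplying a suitable
such class by a power of $\xi$, we get one fixed by the stabiliser of the line
$kt$. Lift it to $\mathsf H$ and clear denominators. Multiply by a polynomial in
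$\xi,\eta$ which is invariant under that stabiliser and vanishes at the other
lines in the $E$-orbit of $kt$, but not at $kt$. Then sum over $E$. This shows
that the weight $w_0$ occurs in $\Ext^n_\Gamma(k,Y)$ for arbitrarily large $n$.

{\it Step 2: Jordan blocks.} Let $S$ be simple and of degree zero, and put
$X=\Phi(S)$. Let $c$ be the largest centre of a non-free block of $t$ on $X$. We
form tensor products with $x,y$ primitive; this does not change duals. Choose
the blocks $E_t$-stable. Then $X\otimes X$ has a non-free block with the largest
possible centre $2c$, on which $E_t$ acts trivially. For $n>0$ we have
\[ \Ext^n_\Gamma(k,X\otimes X)\cong\Ext^n_\Gamma(X^*,X)\cong\Ext^n_\Gamma(S^*,S), \]
and the last space has weights at most $1$. By Step 1, $2c+\frac12\leqslant1$. As
$2c\in\Z$, we get $c\leqslant0$. The same applies to $X^*=\Phi(S^*)$. Therefore,
for every $t$, all non-free blocks on $X$ have length one and degree zero.

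{\it Step 3: the module $X$.} Apply the sequences of Step 1 to $Y=X$. They show
that $\eta$ is injective on $\mathsf H_0$, with cokernel $\mathsf H^t_0$. So the
even cohomology of weight zero defines an $E$-equivariant vector bundle on
$\mathrm{Proj}\,k[\xi,\eta]$, with fibres given by $\mathsf H^t_0$. Since $E$ is a
$3'$-group, this bundle is a sum of bundles $\mathcal O_{\mathbb P^1}(m_r)\otimes U_r$,
with $U_r$ a simple $kE$-module.

By the Mayer-Vietoris sequence for inverting $\xi$ and $\eta$, the sections of
its twists lift to Tate cohomology. We obtain a stable $\Gamma$-map
$\bigoplus_r\Omega^{-2m_r}U_r\to X$ which is a stable isomorphism on restriction
to every $k[t]/(t^3)$. By Dade's lemma \cite{Da} it is a stable isomorphism. As $X$
is indecomposable, $\Phi(S)\cong\Omega^{2m(S)}U(S)$ with $U(S)$ simple, graded so
that weights are preserved.

Suppose that $\Ext^1_\Gamma(S,S')\ne0$. This space has weight $\frac12$, and it is
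isomorphic to the Tate group of $U(S),U(S')$ in degree $1+2m(S)-2m(S')$. That
degree cannot be negative, so $m(S)\geqslant m(S')$. The quiver of $\Gamma$ is
strongly connected, so $m$ is constant. By {\bf 2.1}, $\Omega^{-2m}\Phi$ is a Morita
equivalence. \done

\sect{8. Proof of main results}

\hd{8.1.Proof of 1.4}
The principal block of $\mathcal A_6$ has inertial quotient $C_4$ and satisfies
(R). So both it and $A$ give real pairs, and {\bf 5.2} applies. \done

\hd{8.2.Proof of 1.3(a)}
It suffices to show that $A$ and $\Gamma$ are derived equivalent. Indeed, every
stable equivalence of Morita type between them then lifts by {\bf 2.2}, and
{\bf 2.3} applies. For $E=C_4$ we use {\bf 1.4} and Okuyama's derived equivalence
for $\mathcal A_6$ \cite{Ok}.

Let $E=C_8$, so that $\Delta=\Delta_0$. Grade the basic algebra $\Lambda$ of $A$ by
the $a$-degree. By {\bf 3.2(v)} and {\bf 4.2}, there are $t_i\in[0,1)$ such that
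the degrees in $e_i\Lambda e_j$ are non-negative and congruent to $t_i-t_j$ modulo
$\Z$. Subtracting $t_i-t_j$ gives a grading by non-negative integers. The
symmetrising form has degree $-1$. Hence $\Lambda$ is the trivial extension of its
degree zero part $\Lambda_0$. The same holds for $\Gamma$.

The elements $x$ and $y$ have the positive $a$-degrees $\frac38$ and $\frac18$. So
for any two graded $\Gamma$-modules, $\Ext^n$ vanishes in degree zero for large
$n$. By the stable equivalence this holds for $\Lambda$ too. Thus $\Lambda_0$ and
$\Gamma_0$ have finite global dimension. By Happel's theorem \cite{Ha}, their
bounded derived categories are the stable categories of $\Z$-graded modules over
$\Lambda$ and $\Gamma$, and these are equivalent. Derived equivalent algebras have
derived equivalent trivial extensions \cite[Theorem 3.1]{R89}. So $\Lambda$ and
$\Gamma$ are derived equivalent. \done

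\hd{8.3.Proof of 1.3(b)}
The principal block $A'$ of {\sf HS} satisfies (R) and (b), see
\cite[5.1, 5.5, 5.8]{KM}. Its stable equivalence given by Green correspondence
lifts, by Okuyama's construction \cite[Example 4.8]{Ok}. By {\bf 2.4} and
{\bf 6.3}, the real pairs of $A$ and $A'$ can be mutated to standard pairs. By
{\bf 6.4} these have the same graded algebra and the same duality. So their stable
equivalences differ by a self-equivalence $\Phi$ as in {\bf 7.1}, and $\Phi$
lifts. Going back through the mutations, we see from {\bf 6.1} that the splendid
stable equivalence of {\bf 2.4} for $A$ lifts. Now apply {\bf 2.3}. \done

\hd{8.4.Proof of 1.5}
The conjectures are known for cyclic defect groups, by work of Rickard,
Linckelmann and Rouquier. The group $G=\Fi$ has exactly one $3$-block $A$ with a
non-cyclic abelian defect group $P$. For this block
\[ P\cong C_3\times C_3,\qquad C_G(P)=P\times G_2(3),\qquad
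N_G(P)=(3^2{:}2\times G_2(3))\cdot2, \]
and $E\cong C_4$; see \cite{An,Atlas,No}. The irreducible characters in $A$ are
real-valued \cite{Atlas}, so its simple modules are self-dual.

The simple $kC_G(P)e$-module is the Steinberg module of $G_2(3)$. It is self-dual
and has odd dimension. So exactly one of its two extensions to
$N_G(P)/(3^2{:}2)$ has trivial determinant, and this extension is self-dual. Thus
(R) holds, and {\bf 1.3(a)} applies. \done

\end{document}
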